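# Landau's picture of a mesoscopic critical point: smooth landscapes, Maxwell construction and dynamics across time scales without detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Ao, Tu and Wang proposed that cusp catastrophe, Landau's phase transition and Kramers' rare transitions describe one mesoscopic system on different time scales, and illustrated this with one variable. We prove it near the critical point of a reaction network with any number of species and one soft mode, assuming neither detailed balance nor the existence of a landscape. We construct a landscape that, in suitable coordinates, is exactly Landau's polynomial plus a quadratic form. It determines every stationary measure locally, up to a relative error smaller than any prescribed power of the inverse volume $1/V$. We then show that all stationary two-time correlations of the network agree with those of one reversible scalar diffusion, with error $O(V^{-1/2}+t^{-1/2})$. This bound is uniform over a fixed neighborhood of the critical parameters and up to exponentially long times. It therefore covers critical slowing down, the spinodals and the switching between phases at once.

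## 1. Introduction

A cell that can hold either of two phenotypes is commonly modeled by a reaction network with two attractors. If the volume $V$ tends to infinity first, one obtains a rate equation, and bistability is born in a cusp catastrophe. If the time $t$ tends to infinity first, one obtains a stationary distribution, and bistability appears as a first-order transition ending at a critical point. Qian, Ao, Tu and Wang [1] joined these views through Landau's quartic, with Kramers' jumps in between. Their calculation, like those in [2, 3], has one variable, so the landscape is an explicit integral. Does the picture survive for many species driven away from equilibrium?

There are two difficulties. (*i*) Without detailed balance the landscape solves a Hamilton–Jacobi equation. It is smooth near a nondegenerate attractor [4], but in general it has singularities, in particular at saddles [5, 6]. (*ii*) Near a cusp the attractors and the saddle merge. The barrier, multiplied by $V$, then takes every value from zero to a multiple of $V$, so a scaling limit or an expansion at fixed parameters sees only part of the problem.

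Reduction to a soft mode has a long history as a formal method [5, 7, 8], and center manifolds of the associated Hamiltonian system were used in [9]. Among rigorous results, Freidlin–Wentzell theory [10] gives exponents without prefactors. Scaling limits near bifurcations [11] concern windows that shrink with $V$. Error bounds for nonreversible effective dynamics [12] concern finite time intervals. Sharp rates are known near bifurcations of gradient diffusions [13], and for nonreversible walks built from a prescribed Gibbs measure [14].

The closest result on sharp rates without a Gibbs measure is Nectoux's recent proof [15] of the Bouchet–Reygner formula [16]. It treats diffusions, assumes a smooth landscape, and requires fixed nondegenerate critical points. Tamano and Saito [17] classify critical fluctuations of networks with $V\to\infty$ taken first, and raise the question of their dependence on the observation time.

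Here we resolve both difficulties near the critical point, for the master equation itself. Theorem 1 constructs the landscape and the stationary measure. Theorem 2 describes the joint limit in time, volume and parameters. The proofs are in the appendices.

## 2. Fast and slow levels of a reaction network

Put $\epsilon=1/V$. After conserved quantities are eliminated, the concentration vector $X_t$ lives on the lattice $\epsilon\mathbb Z^d$. It jumps from $x$ to $x+\epsilon\nu$ at rate $Vw_\nu(x,\theta,\epsilon)$. Here $\theta$ is a vector of parameters, and $\nu$ ranges over a finite set $\mathcal R\subset\mathbb Z^d\setminus\{0\}$ that generates the group $\mathbb Z^d$. With the rates evaluated at $\epsilon=0$, define
$$
b=\sum_\nu w_\nu\,\nu,\qquad D=\tfrac12\sum_\nu w_\nu\,\nu\nu^T,\qquad H(x,p)=\sum_\nu w_\nu\,(e^{\nu\cdot p}-1).
$$
The limit $V\to\infty$ at fixed $t$ is the rate equation $\dot x=b$ [18]. We make three assumptions at a point $x_c$.

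- **(H1)** The $w_\nu$ are $C^\infty$ and positive near $(x,\theta,\epsilon)=(x_c,0,0)$.
- **(H2)** $b(x_c,0)=0$. The Jacobian $B$ there has a simple zero eigenvalue, and its other eigenvalues have negative real parts.
- **(H3)** At $\theta=0$ the flow on the center manifold is $\dot\sigma=-c_0\sigma^n+O(\sigma^{n+1})$, with $c_0>0$ and $n\ge3$ odd.

The case $n=3$ is the cusp, and $n=5$ is the butterfly, or tricritical point. Mass-action kinetics satisfies (H1) at positive concentrations. Reactions may be irreversible, and nothing is assumed about the rates far from $x_c$.

Three levels of motion are present: (*a*) relaxation of $d-1$ fast modes, (*b*) slow motion of an order parameter, and (*c*) rare jumps between attractors. To pass exactly from (*a*) to (*b*), we take an order parameter that is constant on the strong stable fibers of the rate equation, as in deterministic reduction theory [19].

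## 3. Catastrophe, landscape, and phase transition

**Theorem 1.** *Assume (H1)–(H3), and fix integers $k\ge3$ and $N\ge1$. Near $(x_c,0)$ there are $\theta$-dependent coordinates $(s,y)\in\mathbb R\times\mathbb R^{d-1}$ and functions $a_j(\theta)$, $\gamma(s,\theta)>0$ and $K(x,\theta,\epsilon)>0$. All are jointly $C^k$, and $s,y,a_j$ vanish at $(x_c,0)$. The function*
$$
\phi=\Phi(s)+\tfrac12|y|^2,\qquad \Phi(s)=\frac{s^{n+1}}{n+1}+\sum_{j=1}^{n-1}a_j(\theta)s^j, \tag{1}
$$
*has the following properties.*

*(a) It solves $H(x,\nabla\phi)=0$, and its critical points are exactly the nearby steady states. The rate equation implies the closed equation $\dot s=-\gamma\,\Phi'(s)$.*

*(b) There are $\delta>0$ and a neighborhood $\Theta$ of $0$ such that, for $\theta\in\Theta$ and large $V$, every nonnegative solution $\pi$ of the stationary master equation satisfies*
$$
\pi(x)=C_\pi\,K(x,\theta,\epsilon)\,e^{-V\phi(x,\theta)}\bigl(1+O(V^{-N})\bigr) \tag{2}
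$$
*at the lattice points of $U=\{|s|\le\delta,\ |y|\le\delta\}$. The constant $C_\pi$ does not depend on $x$, and the error is uniform in $x$, $\theta$ and $\pi$.*

The error in (2) is relative. The formula thus holds at the saddle and in a metastable well, where $\pi$ is exponentially small. The rest of the state space enters only through $C_\pi$.

Let $\mu$ be the probability measure proportional to $Ke^{-V\phi}$ on the lattice points of $U$. By (2), it is the stationary law conditioned on $U$, up to a factor $1+O(V^{-N})$. Define a probability density on $I=[-\delta,\delta]$ by
$$
\varrho(s)\propto\kappa(s)\,e^{-V\Phi(s)},\qquad \kappa=K\,\Bigl|\det\frac{\partial x}{\partial(s,y)}\Bigr|\ \text{ at }y=0,\ \epsilon=0 .
$$
For $n=3$ write $\Phi=\frac14s^4-\frac12\tau s^2-hs$. Recall that two parameters unfold a cusp *generically* if the reduced vector field and its first two derivatives form a map of rank three in $(s,\theta)$. By Theorem 1(a), this says that $(\tau,h)$ are coordinates on the parameter plane.

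**Corollary 1.** *Uniformly in $\theta\in\Theta$, the distribution function of $s$ under $\mu$ differs from that of $\varrho$ by $O(V^{-1/2})$. For a generically unfolded cusp:*

1. *The rate equation has three steady states in $U$ exactly in the wedge $27h^2<4\tau^3$.*
2. *As $V\to\infty$ at fixed $\theta$, the measure $\mu$ concentrates at one steady state, except on the Maxwell line $\{h=0,\ \tau>0\}$. This line is a $C^k$ arc ending at the cusp.*
3. *If $\tau>0$ is fixed and $Vh\to\hat h$, the two phases have limiting weights proportional to $\kappa(\pm\sqrt\tau)\,e^{\pm\hat h\sqrt\tau}$.*
4. *If $V^{1/2}\tau\to\hat\tau$ and $V^{3/4}h\to\hat h$, then $V^{1/4}s$ has a limiting density proportional to $\exp(-\frac14u^4+\frac12\hat\tau u^2+\hat hu)$.*

The equation of state is $s^3-\tau s=h$ exactly. The critical exponents $0,\frac12,1,3$ found for one variable in [1] therefore hold for every such network.

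## 4. Emergent stochastic dynamics of the order parameter

One reversible diffusion has both the drift of Theorem 1(a) and the stationary density $\varrho$:
$$
dS_t=\Bigl[-\gamma\Phi'+\epsilon\,\frac{(\gamma\kappa)'}{\kappa}\Bigr](S_t)\,dt+\sqrt{2\epsilon\gamma(S_t)}\;d\mathcal W_t . \tag{3}
$$
Here $\mathcal W$ is a Brownian motion, and $S$ is reflected at $\pm\delta$. Thus (3) is correct in the two iterated limits. The next theorem shows that it is also correct between them.

For a lattice function $F$, let $F^\circ$ be its multilinear interpolation. Let $PF(s)$ be the average of $F^\circ(s,y)$ over $|y|\le\delta$, with weight $e^{-V|y|^2/2}$.

**Theorem 2.** *The box $U$ and the neighborhood $\Theta$ can be chosen so that the following holds, with constants $C$ and $c>\max_U\phi-\min_U\phi$ independent of $V$ and $\theta$. For all large $V$, all $\theta\in\Theta$, all $0<t\le e^{cV}$, and all lattice functions $F,G$ vanishing outside $U$,*
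$$
\Bigl|\mathbb E_\mu\bigl[G(X_0)F(X_t)\bigr]-\mathbb E_\varrho\bigl[PG(S_0)\,PF(S_t)\bigr]\Bigr|
\le C\bigl(V^{-1/2}+t^{-1/2}\bigr)\,\|F\|_{L^2(\mu)}\|G\|_{L^2(\mu)} . \tag{4}
$$

The lower bound on $c$ puts all the barrier-crossing times inside the range of (4). The observables may depend on $V$, $\theta$ and $t$. In particular they may be normalized indicators of a well of exponentially small probability. This gives the emergent two-state process.

**Corollary 2.** *Let $n=3$, and fix $\vartheta<2/\sqrt{27}$. Let $V\to\infty$ with $\theta\in\Theta$, $\tau>0$, $|h|\le\vartheta\tau^{3/2}$ and $V\tau^2\to\infty$. Denote the critical points of $\Phi$ by $s_-<s_0<s_+$, and put $U_\pm=U\cap\{\pm(s-s_0)>0\}$. Define*
$$
\lambda_\pm=\frac{\gamma(s_0)\kappa(s_0)}{2\pi\,\kappa(s_\pm)}\sqrt{\Phi''(s_\pm)\,|\Phi''(s_0)|}\;e^{-V[\Phi(s_0)-\Phi(s_\pm)]},\qquad\lambda=\lambda_++\lambda_- .
$$
*Then, for any times $t\to\infty$ with $t\le e^{cV}$,*
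$$
\mathbb P_\mu\bigl(X_t\in U_\pm\mid X_0\in U_\pm\bigr)=\frac{\lambda_\mp+\lambda_\pm e^{-\lambda t}}{\lambda}+o(1).
$$

The parameters may stay fixed, or approach the cusp at any rate for which the scaled barrier diverges. In the critical window and near the spinodals, (4) remains valid and (3) replaces the two-state process.

## 5. Conclusions

Near a stable critical point with one soft mode, the correspondence proposed in [1] holds for any number of species and any nonequilibrium driving. One polynomial $\Phi$ governs the catastrophe, the phase transition and the switching rates (Table 1).

The result is local. The neighborhood $\Theta$ is independent of $V$, but it is not explicit and may shrink as $k$ and $N$ increase. Far from the cusp, or with two soft modes, we make no claim, and singular landscapes are to be expected [5, 6].

**Table 1.** Regimes of a network near a cusp.

| Regime | Time scale | Description | Phenomenon |
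|---|---|---|---|
| $V\to\infty$ first | $O(1)$ | $\dot s=-\gamma\Phi'(s)$ | catastrophe, hysteresis |
| $\tau=O(V^{-1/2})$, $h=O(V^{-3/4})$ | $V^{1/2}$ | diffusion (3) | critical slowing down |
| inside the wedge, $V\tau^2\to\infty$ | $1/\lambda$ | two states, rates $\lambda_\pm$ | Kramers jumps |
| $t\to\infty$ first | stationary | density $\varrho$ | Maxwell line, critical point |

## Appendix A. Construction of the landscape

"Smooth" means $C^j$, jointly in the parameters, where $j$ can be made arbitrarily large by starting from a larger order. The construction has finitely many steps, each of which may shrink the neighborhood of the base point $(x_c,0)$.

We may adjoin parameters by multiplying each $w_\nu$ by $e^{\theta_\nu}$, and set them to zero at the end. So we assume that $(x,\theta)\mapsto b$ is a submersion. We use Hadamard's lemma: a smooth function that vanishes on the zero set of a submersion is a smooth linear combination of its components. Choose $\mathbf r,\mathbf l$ with $B\mathbf r=0$, $B^T\mathbf l=0$ and $\mathbf l\cdot\mathbf r=1$.

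***A1. Invariant manifolds.*** We use the following standard facts [20, 21]. Take a linear system plus a compactly supported perturbation, sufficiently small in a high enough $C^j$ norm.

- The orbits that grow slowly in both time directions fill a smooth center manifold $\mathcal M$, a graph over the center subspace.
- The orbits that grow slowly in backward time fill a smooth center-unstable manifold. It is fibered over $\mathcal M$ by a smooth invariant family of strong unstable fibers.
- In backward time, tangent vectors to this manifold grow at most like $e^{\alpha|t|}$. Distances and tangent vectors within a fiber decay like $e^{-\alpha'|t|}$, and $\alpha'/\alpha$ can be made arbitrarily large.

Rescaling and cutting off bring any system to this form near a steady state.

For Hamilton's equations we cut off the Hamiltonian. Rescale $(x-x_c,p,\theta)$ by $(\delta_1,\delta_1,\delta_1^2)$, with $\delta_1$ small, and divide $H$ by $\delta_1^2$. The result differs by $O(\delta_1)$ from
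$$
H_2=p\cdot Bx+p\cdot Dp,
$$
where $D$ is evaluated at the base point. Multiply the difference by a bump function. The new Hamiltonian still vanishes on $p=0$ and is unchanged near the base point.

***A2. The Hamilton–Jacobi equation.*** The linear system is $\dot x=Bx+2Dp$, $\dot p=-B^Tp$. Its unstable subspace $E^u$ has dimension $d-1$. Its center subspace is spanned by $(\mathbf r,0)$ and a vector $(\mathbf r',\mathbf l)$ with $\mathbf l\cdot\mathbf r'=0$. Hence $\varsigma=\mathbf l\cdot(x-x_c)$ and $u=\mathbf r\cdot p$ are coordinates on $\mathcal M$.

The plane $p=0$ is invariant. Its own center curve lies in $\mathcal M$, and is therefore the curve $u=0$. It follows that $H|_{\mathcal M}=u\,\mathcal G(\varsigma,u,\theta)$ with $\mathcal G$ smooth. On the center subspace $H_2=(\mathbf l\cdot D\mathbf l)u^2$, and on $u=0$ we have $\mathcal G=b\cdot\partial_up$. At the base point this gives
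$$
\mathcal G=\partial_\varsigma\mathcal G=0,\qquad\partial_u\mathcal G=\mathbf l\cdot D\mathbf l>0,\qquad\partial_\theta\mathcal G=\mathbf l\cdot\partial_\theta b\ne0 .
$$
So $\mathcal G=0$ is a smooth curve $u=u_*(\varsigma,\theta)$, with $\partial_\varsigma u_*=0$ and $\partial_\theta u_*\neq0$ at the base point. Let $\Lambda_\theta$ be the union of the strong unstable fibers over this curve. It has dimension $d$.

The flow preserves $H$ and the symplectic form. Letting $t\to-\infty$ and using A1 shows that $H$ is constant on each fiber. It also shows that a vector tangent to a fiber is symplectically orthogonal to the whole center-unstable manifold. The fibers have codimension one in $\Lambda_\theta$, so $\Lambda_\theta$ is Lagrangian, and $H=0$ on it.

The tangent space of $\Lambda_0$ at the base point is $\mathbb R(\mathbf r,0)\oplus E^u$, and $H_2$ vanishes on it. Since $H_2(0,p)>0$ for $p\ne0$, this space contains no nonzero vertical vector. Thus $\Lambda_\theta$ is locally a graph $p=\nabla\phi(x,\theta)$, with $\phi$ smooth and $H(x,\nabla\phi)=0$.

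The Hessian $\Sigma$ of $\phi$ at the base point satisfies $\Sigma\mathbf r=0$. Along the linear flow, $\frac d{dt}(x\cdot p)=2p\cdot Dp$. For $0\ne(x,p)\in E^u$ we therefore have
$$
x\cdot\Sigma x=2\int_{-\infty}^0p\cdot Dp\,dt>0,
$$
because $B$ has no unstable direction and so $p\not\equiv0$. Hence $\Sigma\ge0$, with kernel $\mathbb R\mathbf r$.

***A3. Steady states.*** From now on $p$ denotes $\nabla\phi(x,\theta)$. At the base point, $\partial_xp=\Sigma$ has range $\mathbf r^\perp$, and $\mathbf r\cdot\partial_\theta p=\partial_\theta u_*\ne0$. So $(x,\theta)\mapsto p$ is a submersion.

Put $v=\partial_pH(x,p)$. The function $H(x,\cdot)$ is strictly convex and vanishes at both $0$ and $p$. Taylor's formula at these two points gives
$$
-b\cdot p\asymp|p|^2\asymp v\cdot p. \tag{A.1}
$$
Thus $\{b=0\}\subset\{p=0\}$. Both are submanifolds of codimension $d$, so they coincide locally, and $v$ vanishes on them. By Hadamard's lemma $v=\mathsf Np$ for a smooth matrix $\mathsf N$, which is invertible by (A.1). So $v$ is a submersion with the same zero set.

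The linearization of $v$ at the base point is the linear Hamiltonian flow restricted to $\mathbb R(\mathbf r,0)\oplus E^u$. It has one zero eigenvalue and $d-1$ eigenvalues with positive real part.

***A4. Proof of Theorem 1(a).*** Apply A1 to $-b$. We get a smooth function $\sigma$, constant on the strong stable fibers, with $b\cdot\nabla\sigma=\beta(\sigma,\theta)$ and $\nabla\sigma=\mathbf l$ at the base point. Since $\Sigma$ is positive definite on $\mathbf l^\perp$, the Morse lemma with parameters gives $\phi=\Phi_0(\sigma,\theta)+\frac12|y|^2$.

By A3, the functions $\beta$ and $\partial_\sigma\Phi_0$ have nonzero differentials and the same zeros. Hence $\beta=-\gamma_0\,\partial_\sigma\Phi_0$ with $\gamma_0$ smooth and nonzero. Evaluating (A.1) on $y=0$ shows that $\gamma_0>0$. By (H3) we can then reparametrize $\sigma$, and subtract a constant, so that $\Phi_0(\sigma,0)=\sigma^{n+1}/(n+1)$.

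The last step is the usual proof of versality. It uses the Malgrange–Mather division theorem in finite differentiability [22]: a smooth function can be divided by one that vanishes to order exactly $n$ in $\sigma$, with a smooth quotient and a remainder that is a polynomial of degree less than $n$ with smooth coefficients. Put $\Psi=\Phi_0+\sum_{j<n}a_j\sigma^j$, with the $a_j$ as new variables, and divide:
$$
\partial_{\theta_i}\Psi=q_i\,\partial_\sigma\Psi+\sum_{j<n}r_{ij}(\theta,a)\,\sigma^j .
$$
The vector fields $\partial_{\theta_i}-q_i\partial_\sigma-\sum_jr_{ij}\partial_{a_j}$ preserve $\Psi$. Following them in turn from $(\sigma,\theta,0)$ until $\theta=0$ leads to a point $(s(\sigma,\theta),0,a(\theta))$. After subtracting $a_0(\theta)$ from $\phi$, this gives (1). The closed equation for $\sigma$ becomes $\dot s=-\gamma\Phi'$, with $\gamma=\gamma_0(\partial_\sigma s)^2$. ∎

***A5. The transport equation.***

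**Lemma A.** *If $g$ is smooth and vanishes on $\{p=0\}$, then $v\cdot\nabla\chi=g$ has a smooth local solution.*

*Proof.* By A1 and A3 there are coordinates $(\varsigma,\xi)$ in which $v$ reads $\dot\varsigma=\beta_v(\varsigma,\theta)$, $\dot\xi=\mathsf A(\varsigma,\xi,\theta)\xi$. The eigenvalues of $\mathsf A$ have positive real parts, and $d\beta_v\ne0$. The function $g(\varsigma,0,\theta)$ vanishes where $\beta_v$ does, so $g(\varsigma,0,\theta)/\beta_v$ is smooth.

Cut off $g$, $\beta_v$ and $\mathsf A-\mathsf A(0)$ outside a small neighborhood, and set
$$
\chi=\int_0^\varsigma\frac{g(\varsigma',0)}{\beta_v(\varsigma')}\,d\varsigma'+\int_{-\infty}^0\bigl[g(\varsigma(t),\xi(t))-g(\varsigma(t),0)\bigr]dt .
$$
By Gronwall's inequality, derivatives of order $j$ of $\varsigma(t)$ and $\xi(t)$, in the initial point and in $\theta$, are $O(e^{(j+1)\alpha|t|})$ and $O(e^{((j+1)\alpha-\alpha')|t|})$ respectively. Every term in a derivative of the second integrand contains $\xi(t)$ or one of its derivatives. So the integral is smooth when $\alpha'/\alpha$ is large. Differentiation along $v$ gives $g$. ∎

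## Appendix B. The stationary measure

A small residual in the master equation does not by itself fix the weights of the wells, because transitions between them are exponentially slow. We shall instead make the approximate measure *exactly* stationary by a small relative change of the rates. Walks built from cycles appear in [14, 23]. Here the cycles have to be found from the given rates.

***B1. Loops.*** A *loop* is a lattice path $\ell=(\ell_0,\dots,\ell_L)$ with $\ell_0=\ell_L=0$ and steps $\nu_j=\ell_{j+1}-\ell_j\in\mathcal R$. Define vectors in $\mathbb R^{\mathcal R}$ by
$$
c_\ell(p)_\nu=\sum_{j:\,\nu_j=\nu}e^{\ell_j\cdot p},\qquad\zeta(p)_\nu=e^{\nu\cdot p}-1 .
$$
Telescoping gives $\zeta\cdot c_\ell=0$.

By (H1) and (H2), the rational subspace $\mathcal N=\{u:\sum u_\nu\nu=0\}$ contains a strictly positive vector, and hence a strictly positive integer vector. It follows that every lattice vector is a sum of elements of $\mathcal R$. It also follows that the vectors $c_\ell(0)$ span $\mathcal N$.

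**Lemma B.** *There is a finite family of loops such that every smooth $u(x,\theta)\in\mathbb R^{\mathcal R}$ with $\zeta(p)\cdot u=0$ can be written as $u=\sum_\ell q_\ell\,c_\ell(p)$, with smooth real $q_\ell$.*

*Proof.* Choose loops whose vectors $c_\ell(0)$ form a basis of $\mathcal N$. Choose $u^1,\dots,u^d$ such that $\sum_\nu u^i_\nu\nu$ is the $i$th unit vector. After subtracting a combination of the chosen $c_\ell(p)$, we may assume that $u=\sum J_iu^i$.

Put $g_i=\zeta(p)\cdot u^i=p_i+O(|p|^2)$. Then $\sum J_ig_i=0$. By A3 the $g_i$ are part of a coordinate system on $(x,\theta)$-space. In these coordinates, differentiation gives $J_i=-\sum_jg_j\,\partial_iJ_j$. Integrating $\frac d{dt}[tJ_i(tg)]$ over $[0,1]$ now yields
$$
J_i=\sum_jQ_{ij}g_j,\qquad Q_{ij}=\int_0^1t\,(\partial_jJ_i-\partial_iJ_j)(tg)\,dt=-Q_{ji}.
$$
So $u$ is a smooth combination of the vectors $\zeta_{\nu'}\mathbf 1_\nu-\zeta_\nu\mathbf 1_{\nu'}$, where $\mathbf 1_\nu$ is the standard basis of $\mathbb R^{\mathcal R}$. Each of these equals $c_\ell-c_{\ell'}$, where $\ell$ starts with the steps $\nu',\nu$, the loop $\ell'$ starts with $\nu,\nu'$, and both return along the same path. Add these loops to the family. ∎

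***B2. The stationary flux to all orders.*** Put $N'=N+2d$. We claim that there are polynomials $\psi$ and $q_\ell$ in $\epsilon$, with smooth coefficients, such that $\rho=e^{-V\phi+\psi}$ satisfies
$$
\rho(x)\,w_\nu(x,\theta,\epsilon)=\sum_\ell\sum_{j:\,\nu_j=\nu}(\rho q_\ell)(x-\epsilon\ell_j)+O(\epsilon^{N'})\rho(x). \tag{B.1}
$$
After division by $\rho(x)$, all terms are smooth in $\epsilon$. At order zero the claim is
$$
w=\sum_\ell q_\ell\,c_\ell(p), \tag{B.2}
$$
which follows from Lemma B because $\zeta\cdot w=H(x,p)=0$.

Suppose that the left side of (B.1) minus the sum, divided by $\rho$, is $\epsilon^{i+1}R+O(\epsilon^{i+2})$ for some $i\ge0$. Add $\epsilon^i\chi$ to $\psi$ and $\epsilon^{i+1}\tilde q_\ell$ to $q_\ell$. Then $R$ becomes
$$
R+\sum_\ell q_\ell\,(\nabla\chi\cdot\partial_p)c_\ell-\sum_\ell\tilde q_\ell\,c_\ell ,
$$
with $q_\ell$ taken at $\epsilon=0$. Differentiate $\zeta\cdot c_\ell=0$ in $p$ and use (B.2). This shows that the scalar product of $\zeta$ with the first two terms is $\zeta\cdot R-v\cdot\nabla\chi$. Since $\zeta\cdot R$ vanishes on $\{p=0\}$, Lemma A provides a $\chi$ that makes this product zero. Lemma B then provides $\tilde q_\ell$ that cancel the first two terms. This proves (B.1) by induction. Set $K=e^\psi$.

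***B3. A local chain.*** Choose $\eta>0$ so that $\Omega=\{\phi<3\eta\}$ is relatively compact in the coordinate neighborhood. Let $\Omega_V$ be its set of lattice points. Next choose $\delta$ small, and then $\Theta$ small, so that

- $|\phi|\le\eta/20$ on $U$, and a cube of side $O(\delta)$ containing $U$ lies in $\{\phi<\eta/2\}$;
- all steady states lie in $\{|s|\le\delta/4,\ y=0\}$, and $|p|$ is bounded below outside $U'=\{|s|,|y|\le\delta/2\}$.

Define a flux $\hat J$ on $\Omega_V$ by superposing two kinds of loops:

- every translated loop $x+\epsilon\ell$ contained in $\Omega_V$, with weight $\epsilon^d(\rho q_\ell)(x)$;
- every two-step loop $x\to x+\epsilon\nu\to x$ contained in $\Omega_V$, where $\phi(x)\ge2\eta$ and $\nu$ is in $\mathcal R$ or is a unit vector, with weight $C_0\epsilon^d\rho(x)$.

The *edges* are the jumps in $\epsilon\mathcal R$ within $\Omega_V$ and the steps of the two-step loops. If $C_0$ is large, (B.1) gives $\hat J\asymp\epsilon^d\rho$ on every edge. The flux is divergence free. So the chain with rates $V\hat J(x,x')/(\epsilon^d\rho(x))$ has $\epsilon^d\rho$ as an exact stationary measure.

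Nearest neighbors in $\Omega_V$ are joined in both directions by directed paths of bounded length. Every point outside $U'$ has a nearest neighbor with smaller $\phi$. Hence this chain is irreducible.

Let $\tilde X$ be the same chain, except that it uses the true rates $Vw_\nu$ out of points with $\phi<\eta$. By (B.1), each rate changes by a factor $1+O(\epsilon^{N'})$. The Markov chain tree formula expresses the stationary weights as sums of products of $|\Omega_V|-1=O(\epsilon^{-d})$ rates [10]. Its use for perturbation bounds goes back to [24]. It shows that the stationary measure of $\tilde X$, suitably normalized, is
$$
\tilde\pi=\epsilon^d\rho\,\bigl(1+O(\epsilon^{N'-d})\bigr). \tag{B.3}
$$

***B4. Proof of Theorem 1(b).*** Off the set $\partial=\{\phi\ge\eta/2\}$, the measures $\pi$ and $\tilde\pi$ obey the same balance equations. So $\pi/\tilde\pi$ is nonnegative and harmonic there for the time reversal of $\tilde X$. Write $\mathbb P^*$ for the law of this reversal, $T$ for hitting times and $T^+$ for return times.

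Let $x\ne x'$ be lattice points of $U$. Decomposing into excursions from $x$ gives
$$
\mathbb P^*_x(T_\partial<T_{x'})\le\frac{\mathbb P_x^*(T_\partial<T_x^+)}{\mathbb P_x^*(T_{x'}<T_x^+)} .
$$
The numerator is at most the expected number of visits to $\partial$ in one excursion. This is $O(\tilde\pi(\partial)/\tilde\pi(x))\le V^Ce^{-9\eta V/20}$. The denominator is at least $e^{-C\delta V}$, by following a simple path of length $O(\delta V)$, where $C$ does not depend on $\delta$. For small $\delta$ the quotient is therefore at most $e^{-\eta V/4}$.

Optional stopping gives $(\pi/\tilde\pi)(x)\ge(1-e^{-\eta V/4})(\pi/\tilde\pi)(x')$ for every such pair. Together with (B.3), this proves (2). ∎

## Appendix C. The dynamics

Constants in $\lesssim$ are independent of $V$ and $\theta$. Let $m$ be the probability measure on $U$ proportional to $\varrho(s)e^{-V|y|^2/2}ds\,dy$. Normalize $\rho$ so that $\rho\,dx=(1+O(|y|+\epsilon))\,dm$. We use three elementary observations repeatedly.

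- $|p|\asymp|\Phi'(s)|+|y|$.
- Over a distance $O(\epsilon)$, $\rho$ changes by a factor $1+O(|p|+\epsilon)$ that is bounded above and below.
- Outside $U'$, any bounded factor is $O(|p|)$.

***C1. Proof of Corollary 1.*** Integration by parts gives $\int|p|^2dm\lesssim\epsilon$. Also $\max\varrho\lesssim\sqrt V$, since $\Phi''$ is bounded. Comparing $\tilde\pi$ with $m$ cell by cell therefore gives $\tilde\pi(U)=1+O(\sqrt\epsilon)$ and the stated bound on distribution functions. Item 1 follows from Theorem 1(a). Items 2–4 follow by applying Laplace's method or rescaling to $\varrho$. ∎

***C2. Inequalities on the lattice.*** Let $\tilde L$ be the generator of $\tilde X$. Put $\langle F,G\rangle=\sum\tilde\pi FG$, with associated norm $\|\cdot\|$, and
$$
\mathcal B(F,G)=-\langle\tilde LF,G\rangle,\qquad\mathcal E(W)=\operatorname{Re}\mathcal B(W,\overline W)\asymp V\sum_{\text{edges}}\tilde\pi(x)\,|W(x')-W(x)|^2 .
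$$
By B3, $\mathcal E$ dominates the corresponding sum over nearest neighbors.

A unit flux around a cycle $x_0,\dots,x_L=x_0$ contributes
$$
-V\sum_j\bigl[G(x_j)-G(x_0)\bigr]\bigl[F(x_{j+1})-F(x_j)\bigr] \tag{C.1}
$$
to such a form. This is at most $VL$ times the product of the $\ell^2$ norms of the increments of $F$ and $G$ along the cycle. The loops of $\hat J$ have bounded length, so its form $\hat{\mathcal B}$ is $O(\mathcal E(F)^{1/2}\mathcal E(G)^{1/2})$, as in [23].

By (B.3), the stationary flux $\tilde J$ of $\tilde X$ satisfies $|\tilde J-\hat J|\le\iota\hat J$, with $\iota=O(\epsilon^{N'-d})$. Thus $\tilde J-\hat J$ is the difference of the nonnegative divergence-free fluxes $\tilde J-\hat J+\iota\hat J$ and $\iota\hat J$, both at most $2\iota\hat J$. Decompose each into simple cycles, which have length at most $|\Omega_V|$. Since $\iota|\Omega_V|\lesssim\epsilon$, we obtain
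$$
|\mathcal B(F,G)|+\epsilon^{-1}|\mathcal B(F,G)-\hat{\mathcal B}(F,G)|\lesssim\mathcal E(F)^{1/2}\mathcal E(G)^{1/2}. \tag{C.2}
$$

Next we prove the Hardy inequality
$$
\|\,|p|W\|^2\lesssim\epsilon\bigl(\|W\|^2+\mathcal E(W)\bigr). \tag{C.3}
$$
Write $W=e^{V\phi/2}g$. For nearest neighbors $x,x'$, put $a=V(\phi(x')-\phi(x))/2$. Then
$$
e^{-V(\phi(x)+\phi(x'))/2}\,|W(x')-W(x)|^2\ge(e^{-a}-1)|g(x)|^2+(e^{a}-1)|g(x')|^2 .
$$
Sum over pairs in $\Omega_V$. A neighbor outside $\Omega_V$ has $a>0$, so including its term only lowers the coefficient of $|g(x)|^2$. That coefficient is therefore at least
$$
\sum_i\bigl(2\cosh(p_i/2)-2\bigr)-O(\epsilon)\ge|p|^2/4-O(\epsilon),
$$
which proves (C.3).

For functions of $s$, write $(f,g)=\int_Ifg\varrho\,ds$, again with norm $\|\cdot\|$. Clearly $\|PW\|\lesssim\|W\|$. We claim that, for all lattice functions $G$ and $W$,
$$
|\langle G,W\rangle-(PG,PW)|\lesssim\|G\|\bigl(\sqrt\epsilon\,\|W\|+\mathcal E(W)^{1/2}\bigr). \tag{C.4}
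$$
Expand $G^\circ$ in hat functions. The hat function at $x$, integrated against $W^\circ dm$, gives $\tilde\pi(x)W(x)$. The error is at most a constant times $\tilde\pi(x)$ multiplied by the sum of $(|p|+\epsilon)|W(x)|$ and the moduli of the nearby increments of $W$. By (C.3), $\langle G,W\rangle-\int G^\circ W^\circ dm$ obeys the bound in (C.4). The Gaussian Poincaré inequality on the ball $|y|\le\delta$ [25] gives
$$
\int|W^\circ-PW|^2dm\le\epsilon\int|\nabla_yW^\circ|^2dm\lesssim\mathcal E(W),
$$
and (C.4) follows.

***C3. Lifting the scalar diffusion.*** The generator of (3) is $Af=\epsilon\varrho^{-1}(\gamma\varrho f')'$, with $f'(\pm\delta)=0$. Its form is $\mathfrak a(f,g)=\epsilon(\gamma f',g')$, and we write $\mathfrak a(f)=\mathfrak a(f,\bar f)$.

For $f$ in the domain of $A$, put $u=\gamma\kappa f'$. Then $\kappa Af=\epsilon u'-\Phi'u$, and integration by parts gives
$$
\int|\epsilon u'-\Phi'u|^2e^{-V\Phi}ds=\int\bigl(\epsilon^2|u'|^2+\epsilon\Phi''|u|^2\bigr)e^{-V\Phi}ds .
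$$
Consequently
$$
\|\Phi'f'\|+\sqrt\epsilon\,\|f'\|+\epsilon\|f''\|\lesssim\|Af\|+\mathfrak a(f)^{1/2}. \tag{C.5}
$$

Extend $f$ by constants beyond $I$, and define $f^\sharp(x)=f(s(x))$ on $\Omega_V$. By Cauchy–Schwarz, the average of a function $g(s)$ over $|s-s(x)|\le C\epsilon$ has lattice norm $O(\|g\|)$. Apply this to $|f|$ and $|f'|$, and use (C.3) to control $f^\sharp$ outside $U'$. This gives
$$
\mathcal E(f^\sharp)\lesssim\mathfrak a(f),\qquad\|f^\sharp\|\lesssim\|f\|+\mathfrak a(f)^{1/2},\qquad\|Pf^\sharp-f\|\lesssim\sqrt\epsilon\,\mathfrak a(f)^{1/2}. \tag{C.6}
$$

**Lemma C.** *For $f$ in the domain of $A$ and any lattice function $W$,*
$$
|\mathcal B(f^\sharp,W)-\mathfrak a(f,PW)|\lesssim\sqrt\epsilon\,\bigl(\|Af\|+\mathfrak a(f)^{1/2}\bigr)\,\mathcal E(W)^{1/2}.
$$

*Proof.* Call an error negligible if it obeys this bound. By (C.2) and (C.6) we may replace $\mathcal B$ by $\hat{\mathcal B}$, which is a sum of terms (C.1). Each term is an increment of $W$ multiplied by a coefficient of size $\tilde\pi|f'|$, and the increments have norm $O(\sqrt\epsilon\,\mathcal E(W)^{1/2})$.

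By Cauchy–Schwarz, (C.5) and the Gaussian bound $\int|y|^2|f'|^2dm\lesssim\epsilon\|f'\|^2$, two operations cause negligible errors. One is multiplying the coefficients by $1+O(|p|+\epsilon)$. The other is moving the argument of $f'$ by $O(\epsilon)$. In particular, the loops based outside $U'$, which include all two-step loops, are negligible.

In the remaining loops, replace $f^\sharp(x_{j+1})-f^\sharp(x_j)$ by $\epsilon f'(s)\,\nu_j\cdot\nabla s$. Write $W(x_j)-W(x_0)$ as a sum of nearest-neighbor increments, in which direction $i$ has net multiplicity $(\ell_j)_i$. The integral of $\partial_iW^\circ$ over a cell is $\epsilon^{d-1}$ times the mean increment along its edges in direction $i$. Moving the coefficients by $O(\epsilon)$ therefore turns the sum into
$$
\epsilon\int_Uf'(s)\,\nabla W^\circ\cdot M\nabla s\;dm,\qquad M=-\sum_\ell q_\ell\sum_j\ell_j\nu_j^T , \tag{C.7}
$$
with $q_\ell$ taken at $\epsilon=0$.

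From (B.2) and $\sum_j\nu_j=0$ we have $b=-M^Tp+O(|p|^2)$. On the other hand, Theorem 1(a) gives $b\cdot\nabla s=-\gamma\,p\cdot\partial_sx$, where $\partial_sx$ is taken at fixed $y$. Hence
$$
p\cdot(M\nabla s-\gamma\,\partial_sx)=O(|p|^2).
$$
The components of $p$ are part of a coordinate system on $(x,\theta)$-space. The vector in parentheses must therefore vanish on $\{p=0\}$, so that
$$
M\nabla s=\gamma\,\partial_sx+O(|p|). \tag{C.8}
$$
Up to a negligible error, (C.7) is thus $\epsilon\int\gamma f'\,\partial_sW^\circ dm=\mathfrak a(f,PW)$. ∎

***C4. Proof of Theorem 2.*** By (C.2) there is a fixed sector $|\arg z|\le\pi/2+\omega$, with $\omega>0$, on which
$$
|z|\,\|W\|^2+\mathcal E(W)\lesssim\bigl|z\|W\|^2+\mathcal B(W,\overline W)\bigr| . \tag{C.9}
$$
Let $\|F\|=\|G\|=1$, and take $z$ in this sector with $0<|z|\le1$. Put $f=(z-A)^{-1}PF$ and $W=(z-\tilde L)^{-1}F-f^\sharp$. Since $A$ is self-adjoint and nonpositive,
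$$
|z|\,\|f\|+|z|^{1/2}\mathfrak a(f)^{1/2}+\|Af\|\lesssim1 .
$$
For any lattice function $Z$, the two resolvent equations give
$$
z\langle W,Z\rangle+\mathcal B(W,Z)=\bigl[\langle F,Z\rangle-(PF,PZ)\bigr]-z\bigl[\langle f^\sharp,Z\rangle-(f,PZ)\bigr]-\bigl[\mathcal B(f^\sharp,Z)-\mathfrak a(f,PZ)\bigr].
$$
By (C.4), (C.6) and Lemma C, the right side is at most a constant times
$$
\bigl(1+\sqrt{\epsilon/|z|}\bigr)\bigl(|z|\,\|Z\|^2+\mathcal E(Z)\bigr)^{1/2}.
$$
Taking $Z=\overline W$ and using (C.9) gives $\|W\|\lesssim|z|^{-1/2}+\sqrt\epsilon/|z|$. Applying (C.4) and (C.6) once more, to $\langle G,f^\sharp\rangle$, we obtain
$$
\bigl|\langle G,(z-\tilde L)^{-1}F\rangle-(PG,(z-A)^{-1}PF)\bigr|\lesssim|z|^{-1/2}+\sqrt\epsilon/|z| .
$$
For $|z|\ge1$ the same bound holds, because both resolvents are $O(1/|z|)$. Integrate against $e^{zt}$ along the two boundary rays of the sector, joined by the arc $|z|=1/t$. For all $t>0$ this gives
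$$
\bigl|\langle G,e^{t\tilde L}F\rangle-(PG,e^{tA}PF)\bigr|\lesssim\sqrt\epsilon+t^{-1/2}. \tag{C.10}
$$

It remains to return to the network. By C1, $\mu=\tilde\pi\,(1+O(\sqrt\epsilon))$ on $U$. Couple $X$ and $\tilde X$ until they reach $\{\phi\ge\eta\}$. The stationary flux into this set is $O(V)\,\tilde\pi(\phi\ge\eta)$. So, from any $x\in U$, the probability of reaching it by time $t$ is at most
$$
(1+CVt)\,\tilde\pi(\phi\ge\eta)/\tilde\pi(x)\le(1+t)\,V^Ce^{-19\eta V/20}.
$$
If $F$ vanishes outside $U$, then $\|F\|_\infty\le V^Ce^{\eta V/20}\|F\|$. Replacing $\tilde X$ by $X$ thus costs an exponentially small error for $t\le e^{\eta V/2}$. This proves (4) with $c=\eta/2$, which exceeds the oscillation of $\phi$ on $U$. ∎

***C5. Proof of Corollary 2.*** Let $m_\pm$ be the $\varrho$-masses on the two sides of $s_0$, and put $\mathcal C^{-1}=\int_{s_-}^{s_+}(\epsilon\gamma\varrho)^{-1}ds$. The substitution $s=\sqrt\tau\,u$ turns $V\Phi$ into $V\tau^2$ times a member of a compact family of nondegenerate double wells. Laplace's method therefore gives, uniformly,
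$$
\mathcal C/m_\pm\sim\lambda_\pm,\qquad\mathcal C/(m_+m_-)\sim\lambda,\qquad V\tau\lambda\to0,\qquad\lambda/\tau\to0 .
$$

Let $f$ be the indicator of $\{s<s_0\}$, centered and normalized in $L^2(\varrho)$. Then
$$
(f,(-A)^{-1}f)=\int_I\frac{\bigl(\int_{-\delta}^sf\varrho\bigr)^2}{\epsilon\gamma\varrho}\,ds\le\frac{m_+m_-}{\mathcal C}+O(1/\tau)=\frac{1+o(1)}{\lambda}.
$$
On $[s_-,s_+]$ we used that the numerator is at most $m_+m_-$. Outside this interval $\Phi''\gtrsim\tau$, so the tail mass beyond $s$ is $O(\sqrt{\epsilon/\tau}\,\varrho(s))$.

Next let $g$ equal $1$ for $s\le s_-$ and $0$ for $s\ge s_+$, with $g'=-\mathcal C/(\epsilon\gamma\varrho)$ in between. Then $\mathfrak a(g)=\mathcal C$. Monotonicity of $\Phi$ on each side of $s_0$ gives $|g-1_{s<s_0}|\,\varrho\lesssim V\sqrt\tau\,\mathcal C$. Hence $\|g-1_{s<s_0}\|^2\lesssim V\tau\,\mathcal C=o(\min m_\pm)$. The centered and normalized version $\tilde f$ of $g$ thus satisfies $\|\tilde f-f\|\to0$ and $\mathfrak a(\tilde f)\sim\lambda$.

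The spectral measures of $-A/\lambda$ for $f$ and $\tilde f$ therefore have the same subsequential limits on $[0,\infty]$. Under any such limit, both $u$ and $1/u$ have mean at most one. Since $u+1/u>2$ unless $u=1$, the limit is the point mass at $1$. It follows that $(f,e^{tA}f)=e^{-\lambda t}+o(1)$, uniformly in $t$.

Finally, $1_{U_\pm}^\circ$ differs from the indicator of $U_\pm$ only within $O(\epsilon)$ of the boundary of $U_\pm$. That set has $m$-mass $o(m_\pm)$. Cell comparison also gives $\mu(U_\pm)\sim m_\pm$. Apply (4) with $F=G=1_{U_\pm}$ and divide by $\mu(U_\pm)$. The conditional probability is $m_\pm+m_\mp e^{-\lambda t}+o(1)$, and $m_\pm\sim\lambda_\mp/\lambda$. ∎

## Appendix D. A mathematical example

In the genetic toggle switch [26], species 1 is produced at rate $V\alpha_1/(1+x_2^2)$ and degraded at rate $Vx_1$. The rates for species 2 are obtained by exchanging indices. Kolmogorov's criterion fails around a generic lattice square, so there is no detailed balance.

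At $\alpha_1=\alpha_2=2$, the state $x_c=(1,1)$ has Jacobian eigenvalues $0$ and $-2$. Write $x_{1,2}=1\pm\sigma+\xi$. Up to terms of fourth order,
$$
\dot\sigma=-\sigma\xi,\qquad\dot\xi=-2\xi+\tfrac12(\sigma^2+\xi^2).
$$
The center manifold is $\xi=\sigma^2/4+O(\sigma^4)$, on which $\dot\sigma=-\sigma^3/4+O(\sigma^5)$. So (H1)–(H3) hold with $n=3$. With $a=\frac12(\alpha_1+\alpha_2)-2$, the leading unfolding terms are $\frac14(\alpha_1-\alpha_2)+\frac14a\sigma$, and the cusp is generic. By symmetry, the Maxwell line is the diagonal $\alpha_1=\alpha_2>2$.

At a steady state the symmetric part of $M$ is $D$, so (C.8) gives $\gamma=\nabla s\cdot D\nabla s$ there. At the cusp $\nabla\sigma\cdot D\nabla\sigma=\frac12$. To leading order on the diagonal, it follows that $s=2^{-1/4}\sigma$, $\gamma=2^{-3/2}$ and $\tau=a/\sqrt2$. When $a\downarrow0$ and $Va^2\to\infty$, Corollary 2 gives
$$
\lambda_\pm\sim\frac{a}{4\sqrt2\,\pi}\,e^{-V\tau^2/4},\qquad\frac{\tau^2}{4}=\frac{a^2}{8}+O(a^3).
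$$
When $Va^2$ stays bounded, the relaxation is given by (3) and (4) instead.
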